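\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\bf Linear systems on real algebraic surfaces:\\ singularities and differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucharz and Kurdyka showed that, on a nonsingular real algebraic surface, continuous solvability of a linear equation with continuous rational data implies continuous rational solvability. We determine all real algebraic varieties with this property, for systems as well as for single equations. We also determine those on which the pointwise test decides solvability. The analogous statement for $\C^k$ solutions is false on the plane for every $k\ge1$. We prove an exact substitute: a rational $\C^k$ solution exists if and only if some $\C^k$ solution is smooth along a certain finite set of arcs.
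\end{abstract}

\section{Introduction}

Consider a system of linear equations
\begin{equation}\label{sys}
Ay=b,
\end{equation}
where $A$ is a matrix with $r$ columns, $b$ is a column, and their entries are functions on a real algebraic variety $X$. A solution is a map $u\colon X\to\R^r$ with $Au=b$. Fefferman and Koll\'ar \cite{FK} ask when a continuous solution exists and how regular it can be made. Koll\'ar and Nowak \cite{KN} ask when there is a continuous rational one.

Kucharz and Kurdyka \cite[Theorems 1.5 and 1.6]{KK} answer both questions for a single equation with continuous rational coefficients on a nonsingular surface. There a pointwise test decides continuous solvability, and a continuous solution can be replaced by a continuous rational one if the right-hand side is also continuous rational. Neither assertion holds on $\R^3$, by examples of Hochster (see \cite{FK}), Koll\'ar and Nowak \cite[Example 6]{KN}, and Adamus and Seyedinejad \cite{AS}. A survey is given in \cite{K}.

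In this paper we find the exact range of validity of both assertions, allowing systems and arbitrary singularities. We then settle the corresponding question for solutions of class $\C^k$ on nonsingular surfaces.

\begin{convention}
Functions take real values. A \emph{variety} is an algebraic subset of some $\R^n$, possibly reducible; see \cite{BCR}. A \emph{curve} is an irreducible variety of dimension one. A point is nonsingular if its local ring is regular. Topological terms refer to the Euclidean topology unless Zariski is specified. ``Almost all'' means all but finitely many.
\end{convention}

\begin{definition}[cf.\ \cite{FK,KK}]
The system \eqref{sys} satisfies the \emph{pointwise test} (PT) if for each $p\in X$ it has a solution $\psi_p\colon X\to\R^r$ that is continuous at $p$.
\end{definition}

A continuous function on $X$ is \emph{continuous rational} if it is regular on a Zariski open dense subset. It is \emph{regulous} if its restriction to every subvariety is continuous rational. The two classes agree on nonsingular varieties but not in general \cite{KN}. A \emph{polynomial equation} is a single linear equation whose coefficients and right-hand side are polynomial functions on $X$.

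We write $\nu\colon\tX\to X$ for the map on real points induced by normalizing the ring of polynomial functions on $X$. It is proper, has finite fibers, and is biregular over the nonsingular locus. It need not be surjective. The first result is proved in Section~\ref{sec2}.

\begin{theorem}\label{thPT}
For any variety $X$, the following conditions are equivalent:
\begin{conditions}
\item Every system \eqref{sys} with $A$ regulous and $b$ continuous that satisfies the PT has a continuous solution.
\item Every polynomial equation that satisfies the PT has a continuous solution.
\item $\dim X\le2$, and the complement of some finite subset of $X$ is a topological manifold, whose components may have different dimensions.
\item $\dim X\le2$, and almost all fibers of $\nu$ have at most one point.
\end{conditions}
\end{theorem}

For rational solutions the answer is not topological. Let $h\colon V\to W$ be a regular map with finite fibers, let $\Gamma\subset V$ be a curve, and let $\Delta$ be the Zariski closure of $h(\Gamma)$. Almost all points of $\Delta$ have exactly $e=[\R(\Gamma):\R(\Delta)]$ preimages in the complexification of $\Gamma$, hence at most $e$ in $\Gamma$.

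\begin{definition}
The map $h$ is \emph{real fibered along curves} if, for every curve $\Gamma\subset V$, almost all points of $\Delta$ have exactly $e$ preimages in $\Gamma$.
\end{definition}

This is a variant of the real fibered morphisms of Kummer and Shamovich \cite{KS}; compare also the totally real normalizations of Fichou, Monnier and Quarez \cite{FMQ}. The next two theorems are proved in Section~\ref{sec3}.

\begin{theorem}\label{thReg}
For any variety $X$, the following conditions are equivalent:
\begin{conditions}
\item Every system \eqref{sys} with regulous entries that has a continuous solution has a regulous solution.
\item Every polynomial equation that has a continuous solution has a regulous solution.
\item $\dim X\le2$, and $\nu$ is real fibered along curves.
\end{conditions}
If they hold, every continuous solution of a system as in {\rm(a)} is a limit of regulous solutions, uniformly on compact sets.
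\end{theorem}

\begin{theorem}\label{thRat}
Theorem~\ref{thReg} remains true if ``regulous'' is replaced throughout by ``continuous rational'' and, in {\rm(c)}, the map $\nu$ is replaced by the first projection
\[
\tX\times_X\tX=\{(a,a')\in\tX\times\tX\mid\nu(a)=\nu(a')\}\longrightarrow\tX .
\]
\end{theorem}

All these conditions hold if $\dim X\le 2$ and only finitely many points of $\tX$ lie over the singular locus. In particular we obtain the following.

\begin{corollary}
Let $X$ be a variety of dimension at most $2$ with finitely many singular points, for instance a normal surface. A system with continuous rational entries on $X$ has a continuous rational solution if and only if it satisfies the PT.
\end{corollary}

\begin{example}
The table shows which of the three theorems have their conditions satisfied on some surfaces in $\R^3$. Each surface is singular along the $x_3$-axis.
\begin{center}
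\begin{tabular}{l|ccc}
 & PT (\ref{thPT}) & regulous (\ref{thReg}) & cont.\ rational (\ref{thRat})\\ \hline
$x_3(x_1^2+x_2^2)=x_1^3$ & yes & yes & yes\\
$x_1x_2=0$ & no & yes & yes\\
$x_1^3=(1+x_3^2)x_2^3$ & yes & no & yes\\
$x_1^2=x_3x_2^2$ & no & no & yes\\
$x_1^3-x_1x_2^2=x_3x_2^3$ & no & no & no
\end{tabular}
\end{center}
In the first row only one point of $\tX$ lies over the axis. In the second, $\tX$ is a disjoint union of two planes. In the other rows $\tX$ is obtained by adjoining $t=x_1/x_2$, which satisfies $t^3=1+x_3^2$, $t^2=x_3$ and $t^3-t=x_3$, respectively. In the last row, $\tX\times_X\tX$ contains the ellipse $t^2+tt'+t'^2=1$, which misses the fibers over large $t$.

The third surface is that of \cite{KN}. It is remarked in \cite{KK} that Corollary 1.7 of that paper fails on it. The remark is correct for regulous functions, but not for continuous rational functions as defined there and here.
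\end{example}

We turn to differentiable solutions. Fefferman and Luli \cite{FL} proved that a semialgebraic system on $\R^2$ with a $\C^k$ solution has a semialgebraic $\C^k$ solution. For rational solutions one more condition is needed, and Section~\ref{sec4} identifies it.

\begin{theorem}\label{thCk}
Let \eqref{sys} be a system with continuous rational entries on a nonsingular surface $X$. There are an integer $\ell\ge0$ and germs of analytic arcs $\gamma_{ji}\colon(\R,0)\to X$, for $1\le j\le\ell$ and $i\ge1$, such that for every integer $k\ge0$ the following conditions are equivalent:
\begin{conditions}
\item The system has a continuous rational solution of class $\C^k$.
\item The system has a $\C^k$ solution that is $\C^\infty$ along every analytic arc.
\item The system has a $\C^k$ solution $u$ such that the $k\ell$ germs $u\circ\gamma_{ji}$, with $j\le\ell$ and $i\le k$, are $\C^\infty$.
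\end{conditions}
Moreover, let $F$ be the finite polar set of the rational map $x\mapsto\ker(A(x),-b(x))$ into a Grassmannian. The solution in {\rm(a)} can be chosen regular on $X\setminus F$, with the same $k$-jets as $u$ at the points of $F$.
\end{theorem}

For $k=0$ no arcs occur in (c), and we recover \cite[Corollary 1.7]{KK}. For $k\ge1$ the condition on arcs cannot be omitted, even if one accepts a loss of derivatives.

\begin{example}
Let $k\ge1$, $n=k^2$ and $M=3(n+k)+1$. For a large integer $N$, consider on $\R^2$ the equation
\[
x_1^{N+n}\,y_1+(x_2^3-x_1^M)\,y_2=x_1^Nx_2 .
\]
With $c=x_1^{1/3}$, a solution is
\[
y_1=c^{3k+1},\qquad y_2=\frac{x_1^N}{x_2^2+x_2c^M+c^{2M}},
\]
where $y_2=0$ for $x_1=0$. The denominator is at least $\frac34c^{2M}$, so this solution is $\C^k$ when $N$ is large.

Every solution has $y_1=c^{3k+1}$ at the points where $x_2=c^M\neq0$. If $y_1$ is H\"older with exponent $1/k$ near the origin, then
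\[
y_1(x_1,0)=c^{3k+1}+O(|c|^{M/k}),\qquad M/k>3k+1 .
\]
Thus $y_1(x_1,0)\sim x_1^{k+1/3}$, which is impossible for a continuous rational function. So the equation has a $\C^k$ solution, but no continuous rational solution is $\C^1$, or even H\"older with exponent $1/k$ near the origin.
\end{example}

As in \cite{FK,KK}, we correct approximate solutions by orthogonal projection. The new points are a trace argument along the singular curves and an interpolation argument along a sequence of blow-ups. Banecki \cite{B} uses a recursion along point blow-ups, related to the one in Section~\ref{sec4}, to extend functions that are already rational and $\C^k$. The weights in that section are a real form of inner rates \cite{C}, and the adapted coordinates are of the kind introduced by Hsiang and Pati \cite{HP}.

\section{Continuous solutions}\label{sec2}

We use the following known facts.
\begin{enumerate}[label=(R\arabic*)]
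\item On a variety with finitely many singular points, continuous rational functions are regulous. Regulous functions remain regulous under pullback by regular maps. A regulous function on a subvariety extends to a regulous function on the ambient variety \cite[Section 2]{KN}.
\item A continuous rational function on a nonsingular variety is analytic along analytic arcs (\cite[Corollaire 4.8]{FHMM} together with (R1)). It is regular outside an algebraic subset of codimension at least $2$ \cite[Lemma 3.6]{KK}.
\end{enumerate}
We write $B^+$ for the Moore--Penrose inverse of a matrix $B$. It depends regularly on $B$ among matrices of fixed rank, and $I-B^+B$ is the orthogonal projection onto $\ker B$. Grassmannians are identified with varieties of orthogonal projections \cite[Theorem 3.4.4]{BCR}.

In this section and the next, $Z$ is the singular locus of $X$ and $E=\nu^{-1}(Z)$. If $\dim X\le2$, then $Z$ and $E$ have dimension at most $1$, and $\tX$ has finitely many singular points. The map $\tX\sqcup Z\to X$ is a proper surjection, which gives:
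\begin{enumerate}[label=(R\arabic*),start=3]
\item A function $f$ on an open set $U\subset X$ is continuous if $f\circ\nu$ and $f|_{U\cap Z}$ are continuous.
\end{enumerate}

\begin{lemma}\label{lemP}
Let $Y$ be a variety of dimension at most $2$ with finitely many singular points, and let $A$ be a regulous matrix on $Y$. There are a finite set $S\subset Y$ and a regular map $P$ from $Y\setminus S$ to the orthogonal projections of $\R^r$ such that $\im P=\ker A$ on a dense subset of $Y\setminus S$. In particular, $AP=0$.

If $u$ is a continuous solution of $Ay=b$ with $b$ regulous, then $S$ can be chosen so that $q=(I-P)u$ is regular on $Y\setminus S$.
\end{lemma}

\begin{proof}
Choose a Zariski open dense subset $Y^0$ of the nonsingular locus on which $A$ is regular and has constant rank on each irreducible component. It is Euclidean dense in the nonsingular locus. The map $P=I-A^+A$ is regular on $Y^0$. As a rational map to a Grassmannian, it extends regularly outside a finite set $S$, which we take to contain the singular points. On $Y^0$ we have $q=A^+b$. Hence $q$ is continuous rational on $Y\setminus S$, and (R2) applies.
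\end{proof}

One family of equations supplies all our counterexamples in dimension two.

\begin{lemma}\label{lemEq}
Let $t$ be a polynomial function on $\tX$, let $x_0\in X$ and $m\ge0$, and put $\rho(x)=|x-x_0|^2$. For $a\in\tX$ and $x=\nu(a)$, consider the relation
\begin{equation}\label{model}
\sum_{j=0}^{m-1}t(a)^jy_j(x)+\rho(x)^2\,t(a)^m\,y_m(x)=\rho(x)\,t(a)^m .
\end{equation}
There are a Zariski open dense set $U\subset X\setminus Z$ and a polynomial equation on $X$ that is equivalent to \eqref{model} on $U$ and reads $0=0$ outside $U$. Each continuous solution of this equation satisfies \eqref{model} at all nonsingular points of $\tX$.
\end{lemma}

\begin{proof}
Write $t=f/g$ with polynomial functions $f,g$ on $X$, where $g$ vanishes on $Z$ but on no irreducible component of $X$. Put $U=\{g\ne0\}$ and multiply \eqref{model} by $g^{m+1}$. The last assertion holds because every nonsingular point of $\tX$ is in the closure of $\nu^{-1}(U)$.
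\end{proof}

\begin{proof}[Proof of Theorem~\ref{thPT}]
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(d). Suppose first that $\dim X\ge3$. Choose a polynomial map $\Phi\colon X\to\R^3$ that vanishes and is a submersion at some nonsingular point. It has an analytic section near $0$. Hochster's equation
\[
x_1^2y_1+x_2^2y_2+x_1x_2x_3^2y_3=x_1x_2x_3
\]
satisfies the PT \cite{FK}. It has no continuous solution near $0$, since such a solution would have $y_1=y_2=0$ and $x_3^2y_3=x_3$ on the $x_3$-axis. Its pullback by $\Phi$ therefore violates (b).

Suppose next that $\dim X\le2$ and infinitely many fibers of $\nu$ have two or more points. Then there is a coordinate function $t$ on $\tX$ for which the set
\[
\Sigma=\{x\in X\mid x\text{ has two nonsingular preimages separated by }t\}
\]
is infinite. Being semialgebraic, $\Sigma$ has an accumulation point $x_0$. Take the equation of Lemma~\ref{lemEq} with $m=1$. The solution $(0,1/\rho)$, extended by $0$ at $x_0$, is continuous at all other points. The solution equal to $(\rho\,t\circ\nu^{-1},0)$ on $U$ and to $0$ elsewhere is continuous at $x_0$, since $\nu$ is proper. So the PT holds. But a continuous solution would have $y_1=1/\rho$ on $\Sigma\setminus\{x_0\}$, which is impossible.

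(d)$\Rightarrow$(a) and (c). The set $X'=\nu(\tX)$ is closed, and $X\setminus X'\subset Z$ is semialgebraic with finite frontier. Hence there is a finite set $F\subset X$ such that $X\setminus F$ is the disjoint union of two open sets of the following kinds. One is $X'\setminus F$, which $\nu$ identifies homeomorphically with an open set of nonsingular points of $\tX$. The other is an open set of nonsingular points of the variety $Z$. This proves (c).

Now let \eqref{sys} be as in (a). Apply Lemma~\ref{lemP} to $A\circ\nu$ and to $A|_Z$. After enlarging $F$, we get a continuous family $P$ of orthogonal projections on $X\setminus F$ with $\im P=\ker A$ on a dense subset $X^0$. For every $p\in X$ we have
\[
A^+b=(I-P)\psi_p\quad\text{on }X^0 .
\]
Thus $A^+b|_{X^0}$ has a limit at each point of $X\setminus F$, and so it extends to a continuous map $q$ on $X\setminus F$. By density, $Aq=b$ and $AP=0$.

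Choose a polynomial map $v$ with $v(p)=\psi_p(p)$ for $p\in F$. Put $u=q+Pv$ on $X\setminus F$ and $u=v$ on $F$. This is a solution, continuous on $X\setminus F$. For $p\in F$ we have
\[
|u-v|=|(I-P)(\psi_p-v)|\le|\psi_p-v|\quad\text{on }X^0 .
\]
The right-hand side tends to $0$ at $p$. Since $X^0$ is dense and $u-v$ is continuous on $X\setminus F$, the map $u$ is continuous at $p$.

(c)$\Rightarrow$(d). Almost all points $a\in E$ are nonsingular points of a two-dimensional component of $\tX$ at which $E$ is nonsingular and $\nu|_E$ is an immersion. Then $\nu$ is injective on a small disc around $a$, since it is injective on $\tX\setminus E$ and maps that set into $X\setminus Z$.

Suppose that two such points lie over a point $x$ near which $X$ is a manifold. Take disjoint discs around them. By invariance of domain, the images of both discs are neighborhoods of $x$. As $\dim Z\le1$, these images meet outside $Z$, a contradiction.
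\end{proof}

\section{Continuous rational solutions}\label{sec3}

We prove Theorems~\ref{thReg} and~\ref{thRat} together. Assume for now that $\dim X\le2$. Let $\omega\colon W\to X$ be the identity of $X$ in the case of Theorem~\ref{thReg}, and the map $\nu$ in the case of Theorem~\ref{thRat}. Call a continuous function $f$ on $X$ \emph{admissible} if $f\circ\omega$ is regulous. By (R1), this means regulous in the first case and continuous rational in the second. In both cases $f\circ\nu$ is regulous. Put
\[
V=\{(d,a)\in W\times\tX\mid\omega(d)=\nu(a)\},\qquad D=\omega^{-1}(Z),
\]
and let $h\colon V\to W$ be the projection. It is biregular over $W\setminus D$. In both theorems, (c) says that $h$ is real fibered along curves.

For a curve $\Delta\subset W$, let $\Gamma_1,\dots,\Gamma_n$ be the curves contained in $h^{-1}(\Delta)$, and put $e_i=[\R(\Gamma_i):\R(\Delta)]$. For almost all $d\in\Delta$, the fiber
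\[
h^{-1}(d)=\{d\}\times\nu^{-1}(\omega(d))
\]
is the disjoint union of its intersections with the $\Gamma_i$.

\begin{lemma}\label{lemTr}
Suppose that $h$ is real fibered along curves. If $f$ is defined and regular on $\tX$ outside a finite set, then
\[
d\longmapsto\sum_{a\in\nu^{-1}(\omega(d))}f(a)
\]
is regular on $D$ outside a finite set.
\end{lemma}

\begin{proof}
It suffices to consider a curve $\Delta\subset D$. The function $f$ defines an element of each $\R(\Gamma_i)$. At almost all $d\in\Delta$, its trace to $\R(\Delta)$ is the sum of its values at the $e_i$ complex points over $d$. By hypothesis these points are real for almost all $d$. So the given function agrees at almost all points of $\Delta$ with the sum of the $n$ traces.
\end{proof}

\begin{lemma}\label{lemPos}
Suppose that $h$ is real fibered along curves. Let $u$ be a continuous solution of a system \eqref{sys} with admissible entries. For every compact set $K\subset X$ and every $\varepsilon>0$, there is an admissible solution $u'$ with $|u'-u|<2\varepsilon$ on $K$.
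\end{lemma}

\begin{proof}
Lemma~\ref{lemP}, applied on $\tX$, gives a finite set $S$ and regular maps $P$ and $q=(I-P)(u\circ\nu)$ on $\tX\setminus S$, with $(A\circ\nu)P=0$.

\emph{Step 1: the singular locus.} For $z\in Z\setminus\nu(S)$, put
\begin{align*}
M(z)&=A(z)^TA(z)+\sum_{a\in\nu^{-1}(z)}(I-P(a)),\\
c(z)&=M(z)u(z)=A(z)^Tb(z)+\sum_{a\in\nu^{-1}(z)}q(a).
\end{align*}
The summands of $M(z)$ are positive semidefinite, so
\begin{equation}\label{ker}
\ker M(z)=\ker A(z)\cap\bigcap_{a\in\nu^{-1}(z)}\im P(a).
\end{equation}
By Lemma~\ref{lemTr}, $M\circ\omega$ and $c\circ\omega$ are regular on $D$ outside a finite set. The same is then true of $M^+\circ\omega$. Choose a finite set $F\subset X$ containing $\nu(S)$ such that these three maps are regular on $D\setminus\omega^{-1}(F)$, and such that $\omega(D)\setminus F$ is open and closed in $Z\setminus F$. The last requirement can be met because $\omega(D)$ is a closed semialgebraic subset of $Z$ and $\dim Z\le1$.

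Choose a polynomial map $p\colon X\to\R^r$ with $p=u$ on $F$ and $|p-u|<\varepsilon$ on $K$. Define $v\colon Z\to\R^r$ by
\[
v=p+M^+(c-Mp)\quad\text{on }\omega(D)\setminus F,\qquad v=u\quad\text{elsewhere}.
\]
On $\omega(D)\setminus F$, the vector $v$ is the point of $u+\ker M$ nearest to $p$. Therefore
\begin{equation}\label{near}
|v-u|\le|p-u|,\qquad|v-p|\le|p-u|\qquad\text{on }Z,
\end{equation}
and $Av=b$ on $Z$ by \eqref{ker}.

The map $v\circ\omega$ is regular on $D\setminus\omega^{-1}(F)$. Since $\omega$ is proper, $v$ is continuous on $\omega(D)\setminus F$, hence on $Z\setminus F$. By \eqref{near} it is also continuous at the points of $F\cap Z$. Thus $v\circ\omega$ is regulous on $D$, and consequently $v\circ\nu$ is regulous on $E$.

\emph{Step 2: extension.} Put $E'=E\cup\nu^{-1}(F)$. By (R1) there is a regulous map $\eta\colon\tX\to\R^r$ equal to $(v-p)\circ\nu$ on $E$ and to $0$ on $\nu^{-1}(F)$. Let $\lambda$ be a polynomial function with zero set $E'$. Replacing $\eta$ by $\eta/(1+N\lambda^2)$ with $N$ large, and using \eqref{near}, we may assume that $|\eta|<\varepsilon$ on the compact set $\nu^{-1}(K)$.

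Put $\tilde v=p\circ\nu+\eta$, and define
\[
w=u\circ\nu+P(\tilde v-u\circ\nu)=q+P\tilde v\quad\text{on }\tX\setminus\nu^{-1}(F),\qquad w=u\circ\nu\quad\text{on }\nu^{-1}(F).
\]
We have $|w-u\circ\nu|\le|\tilde v-u\circ\nu|$, and the right-hand side is continuous and vanishes on $\nu^{-1}(F)$. So $w$ is continuous. It is regulous by (R1), and it solves the system pulled back to $\tX$.

On $E$ we have $\tilde v=v\circ\nu$, so \eqref{ker} gives $w=v\circ\nu$ there. Hence there is a unique map $u'$ on $X$ with $u'\circ\nu=w$ and $u'|_Z=v$. It is a solution, it is continuous by (R3), and $|u'-u|<2\varepsilon$ on $K$. If $\omega=\nu$, it is admissible because $w$ is regulous. If $\omega$ is the identity, it is admissible because it is regulous on $Z$ and on $X\setminus Z$.
\end{proof}

\begin{lemma}\label{lemNeg}
If $h$ is not real fibered along curves, then some polynomial equation on $X$ has a continuous solution but no admissible solution.
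\end{lemma}

\begin{proof}
There is a curve $\Delta\subset W$ such that, with the notation above, infinitely many $d\in\Delta$ have fewer than $e=e_1+\dots+e_n$ preimages under $h$. Necessarily $\Delta\subset D$. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR}, almost every point of $Z$ has a neighborhood in $Z$ over which $\nu$ is a trivial covering, possibly empty. So we can choose a nonisolated point $d_0\in\Delta$ such that $x_0=\omega(d_0)$ has such a neighborhood and
\[
m=\#\nu^{-1}(x_0)<e .
\]

The fields $\R(\Gamma_i)$ have altogether $e$ embeddings over $\R(\Delta)$ into an algebraic closure of $\R(\Delta)$. Applied to the tuple of coordinate functions of $\tX$, these embeddings give $e$ distinct points, because such a point determines both $\Gamma_i$ and the embedding. Choose a real linear form $t$ in the coordinates that separates these $e$ points and also separates the points of $\nu^{-1}(x_0)$. Take the equation of Lemma~\ref{lemEq} for $t$, $x_0$ and $m$.

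\emph{A continuous solution exists.} On $X\setminus\{x_0\}$ we can take $y_m=1/\rho$ and all other $y_j$ equal to $0$. By a partition of unity, it remains to find a continuous solution near $x_0$. If $m=0$, then $x_0$ is outside the closed set $\nu(\tX)$, and the equation reads $0=0$ near $x_0$.

Let $m\ge1$. Choose an open neighborhood $O\subset X$ of $x_0$ such that, over $O\cap Z$, the map $\nu$ is a trivial covering and $t$ separates each fiber. Put $y_m=0$. Lagrange interpolation gives continuous functions $y_0,\dots,y_{m-1}$ on $O\cap Z$ that satisfy \eqref{model} over $O\cap Z$. Extend $y_1,\dots,y_{m-1}$ continuously to $O$, and define $y_0$ on $O\setminus Z$ by \eqref{model}. Then \eqref{model} holds on all of $\nu^{-1}(O)$. It shows that $y_0\circ\nu$ is continuous, so $y_0$ is continuous by (R3).

\emph{No admissible solution exists.} Suppose that $y$ is one. Regard $y_j\circ\omega$ and $\rho\circ\omega$ as elements $y_j,\rho$ of $\R(\Delta)$. Relation \eqref{model} holds at almost all points of each $\Gamma_i$. Hence the polynomial
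\[
\sum_{j=0}^{m-1}y_jT^j+(\rho^2y_m-\rho)T^m\in\R(\Delta)[T]
\]
vanishes at $t\in\R(\Gamma_i)$ for every $i$. It thus has $e>m$ distinct roots, and so it is zero. Therefore $y_m\circ\omega=1/(\rho\circ\omega)$ at almost all points of $\Delta$. This contradicts continuity at $d_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thReg} and~\ref{thRat}]
Clearly (a) implies (b). Lemma~\ref{lemPos} shows that (c) implies (a) and the approximation statement. In view of Lemma~\ref{lemNeg}, it remains to show that (b) fails if $\dim X\ge3$.

We use the equation of \cite[Example 3.1]{AS},
\[
x_1^3x_2\,y_1+(x_1^3-x_3x_2^3)\,y_2=x_1^4 .
\]
With $c=x_3^{1/3}$, it has the solution $y_1=c$, $y_2=x_1^3/(x_1^2+cx_1x_2+c^2x_2^2)$, where $y_2=0$ for $x_1=0$. This solution is continuous since $|y_2|\le\frac43|x_1|$. Any continuous solution near $0$ has $y_1=c$ where $x_1=cx_2\ne0$, and hence on the $x_3$-axis.

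Pull the equation back by the map $\Phi$ from the proof of Theorem~\ref{thPT}. The resulting polynomial equation on $X$ has a continuous solution. Suppose that it had a continuous rational one. Composing with an analytic section of $\Phi$ and using (R2), we would find that $x_3^{1/3}$ is analytic at $0$, which is false.
\end{proof}

\section{Differentiable rational solutions}\label{sec4}

Let $X$, $A$, $b$ and $F$ be as in Theorem~\ref{thCk}. We may assume that $X$ is irreducible. Let $T$ be the rational map that assigns to a general point $x$ the orthogonal projection of $\R^{r+1}$ onto $\ker(A(x),-b(x))$. By elimination of indeterminacy on surfaces, $T$ becomes regular on $Y_N$ after a sequence
\[
Y_N\to\dots\to Y_1\to Y_0=X,
\]
where $Y_{j+1}\to Y_j$ is the blow-up of a point $a_j$ lying over $F$.

Let $\pi_j\colon Y_j\to X$ be the composite, $E_j$ the union of its exceptional curves, and $F_j=\pi_j(E_j)$. Then $F_N=F$. We identify $Y_j\setminus E_j$ with $X\setminus F_j$ and often omit pullbacks from the notation. The \emph{type} of $a_j$ is the number, $0$, $1$ or $2$, of exceptional curves in $Y_j$ that pass through it. Fix analytic coordinates $x_1,x_2$ centered at each point of $F$. The symbols $\partial^\alpha$ refer to these coordinates.

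Near a point of $E_j$ there are analytic coordinates $s,t$ in which $E_j$ has the equation $\epsilon=0$, with $\epsilon=s$ or $\epsilon=st$. Put $\xi_1=s\partial_s$, and put $\xi_2=\partial_t$ or $\xi_2=t\partial_t$, respectively. A \emph{monomial} is a unit times a product of powers of the factors of $\epsilon$. The ideal $(x_1,x_2)$ is locally generated by a monomial $\mu$. Define $J$ and $\delta_j$ by
\[
dx_1\wedge dx_2=J\,\frac{ds\wedge dt}{\epsilon},\qquad\delta_j=\frac J\mu .
\]
Thus $J=\det(\xi_ix_l)$, and $\delta_j$ is well defined up to a unit. Away from $E_j$ we put $\epsilon=\mu=J=\delta_j=1$.

\begin{lemma}\label{lemDelta}
Let $e$ be a local equation of the exceptional curve of $Y_{j+1}\to Y_j$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Up to a unit, $\delta_{j+1}=e\,\delta_j$ if $a_j$ has type $0$ or $1$, and $\delta_{j+1}=\delta_j$ if $a_j$ has type $2$. Hence $\delta_j$ is a monomial, with constant positive order along each exceptional curve.
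\item The vector fields $\delta_j\,\partial/\partial x_l$ are combinations of $\xi_1,\xi_2$ with analytic coefficients.
\item At a point lying on exactly one exceptional curve, the coordinates $s,t$ can be chosen so that $\partial_tx_1$ and $\partial_tx_2$ are divisible by $\delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a_j$ has type $\tau$, a computation in the two charts of the blow-up shows that $ds\wedge dt/\epsilon$ pulls back to a unit times $e^{2-\tau}$ times the corresponding form on $Y_{j+1}$. So $J$ is multiplied by $e^{2-\tau}$. The generator $\mu$ is multiplied by $e$ if $\tau=0$, and is just pulled back otherwise.

(ii) Since $\mu$ divides $\xi_i\mu$, it divides all entries of the matrix $(\xi_ix_l)$. The determinant is $\mu\delta_j$, so Cramer's rule applies.

(iii) One of the two coordinates, say $x_1$, generates the ideal $(x_1,x_2)$. After multiplying $s$ by a unit we have $x_1=\pm s^m$. Then $\partial_tx_1=0$ and $J=\pm ms^m\partial_tx_2$. So $\partial_tx_2$ is a unit times $\delta_j$.
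\end{proof}

For each center $a_j$ of type $1$, fix coordinates $(s,t)$ centered at $a_j$ as in (iii), and define
\[
\gamma_{ji}(s)=\pi_j(s,is),\qquad i=1,2,\dots
\]
After renumbering, these are the arcs of Theorem~\ref{thCk}, and $\ell$ is the number of centers of type $1$. They do not depend on $k$.

Using a partition of unity, choose a function $d_j$ on $Y_j$ that is locally $|\delta_j|$ times a positive $\C^\infty$ function. It descends to a continuous function on $X$ with zero set $F_j$. We now use Lemma~\ref{lemDelta}(ii), the analyticity of $\xi_i\delta_j/\delta_j$, and the compactness of the fibers of $\pi_j$. They show that, near each point of $F_j$,
\begin{equation}\label{bounds}
\nabla d_j=O(1),\qquad\partial^\alpha f=O\bigl(d_j^{-|\alpha|}\bigr)\quad\text{for every }f\in\C^\infty(Y_j).
\end{equation}
In particular, $d_j$ is Lipschitz near these points.

Fix $k\ge0$. Let $\N_j$ be the space of $\C^k$ functions $g$ on $X$ such that, at each point of $F_j$,
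\[
\partial^\alpha g=o\bigl(d_j^{\,k-|\alpha|}\bigr)\quad\text{for }|\alpha|\le k .
\]
A $\C^k$ function on $X\setminus F_j$ that satisfies these estimates extends by zero to an element of $\N_j$. We make this extension without comment.

\begin{lemma}\label{lemN}
The space $\N_j$ has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item It is a module over $\C^\infty(Y_j)$.
\item It contains every analytic function on $Y_j$ that is locally divisible by $\epsilon\,\delta_j^k$.
\item It contains every $g\in\C^k(X)$ such that, at each point of $F_j$, the derivatives of $g$ of order $k$ vanish and $g=o(d_j^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{bounds} and the Leibniz rule. In (ii), Lemma~\ref{lemDelta}(ii) shows that the derivative $\partial^\alpha$ of the function is locally divisible by $\epsilon\,\delta_j^{k-|\alpha|}$.

For (iii), let $p\in F_j$ and let $L$ be a Lipschitz constant of $d_j$ near $p$. For $x\ne p$ near $p$, let $B$ be the disc with center $x$ and radius $R=d_j(x)/(2L)$. Then $d_j\le\frac32d_j(x)$ on $B$, and $B$ shrinks to $p$ as $x\to p$. Taylor's formula and the equivalence of norms on polynomials of degree at most $k$ give
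\[
R^{|\alpha|}\,|\partial^\alpha g(x)|\le C\Bigl(\sup_B|g|+R^k\max_{|\beta|=k}\sup_B|\partial^\beta g|\Bigr)=o(R^k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemApprox}
Let $u\in\C^k(X)$. Suppose that $u\circ\gamma_{ji}$ is $\C^\infty$ near $0$ for every center $a_j$ of type $1$ and every $i\le k$. Then for each $j$ there is a regular function $w_j$ on $Y_j$ with $u-w_j\in\N_j$.
\end{lemma}

\begin{proof}
We use induction, starting with $w_0=0$. Suppose that $g=u-w_j\in\N_j$. If $a_j$ has type $2$, then $\N_{j+1}=\N_j$ by Lemma~\ref{lemDelta}(i), and we take $w_{j+1}=w_j$.

Assume that $a_j$ has type $0$ or $1$. Choose a regular function $\theta$ on $Y_j$ that is everywhere locally divisible by $\epsilon\,\delta_j^k$ and is a unit times $\epsilon\,\delta_j^k$ near $a_j$. To construct it, take for each exceptional curve a regular function that vanishes on it and generates its ideal at $a_j$, and multiply suitable powers of these functions. With coordinates $(s,t)$ centered at $a_j$, we claim that some regular function $f$ on $Y_j$ satisfies
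\begin{equation}\label{claim}
g-\theta f=o\bigl(|\delta_j|^k\,|(s,t)|^k\bigr)\quad\text{as }(s,t)\to0\text{ outside }E_j .
\end{equation}

If $a_j$ has type $0$, then $\theta(a_j)\ne0$. We choose $f$ so that $\theta f$ and $g$ have the same $k$-jet at $a_j$.

Let $a_j$ have type $1$. Use the coordinates that define the arcs $\gamma_{ji}$, and let $n$ be the order of $\delta_j$ along $s=0$. Put $G=g\circ\pi_j$. For $i\le k$, the derivative $\partial_t^iG$ is a sum of terms, each being $\partial^\alpha g$, with $|\alpha|\le i$, times $|\alpha|$ factors of the form $\partial_t^mx_l$ with $m\ge1$. By Lemma~\ref{lemDelta}(iii), each factor is divisible by $s^n$. Since $g\in\N_j$, we obtain
\begin{equation}\label{Gt}
\partial_t^iG(s,t)=o(|s|^{nk})\quad\text{as }s\to0,\qquad0\le i\le k,
\end{equation}
uniformly for small $t$.

For $s\neq0$, Newton interpolation in $t$ at the nodes $s,2s,\dots,ks$ gives
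\begin{equation}\label{newton}
G(s,t)=\sum_{i=0}^{k-1}c_i(s)\prod_{l=1}^{i}(t-ls)+\frac{\partial_t^kG(s,\zeta)}{k!}\prod_{l=1}^{k}(t-ls).
\end{equation}
Here $\zeta$ lies in the convex hull of $t$ and the nodes, and $c_i(s)$ is the divided difference of $G(s,\cdot)$ at $s,\dots,(i+1)s$. By \eqref{Gt}, the last term of \eqref{newton} is $o(|s|^{nk}|(s,t)|^k)$. Also by \eqref{Gt}, and the mean value theorem for divided differences, $c_i(s)=o(|s|^{nk})$.

On the other hand, $s^ic_i(s)$ is a linear combination with constant coefficients of the functions
\[
G(s,ls)=u(\gamma_{jl}(s))-w_j(s,ls),\qquad1\le l\le i+1\le k .
\]
These are $\C^\infty$ by hypothesis. So $s^ic_i(s)$ is a $\C^\infty$ function that is $o(|s|^{nk+i})$, and therefore $c_i(s)$ is $s^{nk+1}$ times a $\C^\infty$ function. Hence the sum in \eqref{newton} equals $\theta\varphi$, where $\varphi$ is $\C^\infty$ near $a_j$. Any regular function $f$ with the same $k$-jet as $\varphi$ at $a_j$ satisfies \eqref{claim}. This proves the claim.

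By Lemma~\ref{lemN}(ii), the function $g'=g-\theta f$ belongs to $\N_j$. Its derivatives of order $k$ vanish on $F_{j+1}$; in the case of type $0$, this holds at the new point by the choice of $f$. Next, $g'/\delta_{j+1}^k$ tends to $0$ at every point of $E_{j+1}$. At points not over $a_j$ this follows from $g'\in\N_j$. At points over $a_j$ it follows from \eqref{claim} and Lemma~\ref{lemDelta}(i), since $|e|$ is comparable to $|(s,t)|$ there.

As $\pi_{j+1}$ is proper, $g'=o(d_{j+1}^k)$ at each point of $F_{j+1}$. Lemma~\ref{lemN}(iii) now gives $g'\in\N_{j+1}$, and we take $w_{j+1}=w_j+\theta f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thCk}]
The implication (a)$\Rightarrow$(b) follows from (R2), and (b)$\Rightarrow$(c) is trivial.

Let $u$ be as in (c). By density, $(u,1)\in\im T$ at every point of $Y_N$. Let $\beta$ be the image under $T$ of the last basis vector of $\R^{r+1}$. Then $\langle\beta,(u,1)\rangle=1$, so $\beta$ vanishes nowhere. The matrix $T-\beta\beta^T/|\beta|^2$ is the orthogonal projection onto $\im T\cap(\R^r\times0)$. It has the form $P\oplus0$, where $P$ is regular on $Y_N$ and $AP=0$. Moreover,
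\[
(u,1)=(Pu,0)+\beta/|\beta|^2 ,
\]
so $q=(I-P)u$ is regular on $Y_N$.

Apply Lemma~\ref{lemApprox} to the components of $u$. We get a regular map $w\colon Y_N\to\R^r$ such that the components of $u-w$ lie in $\N_N$. By Lemma~\ref{lemN}(i), so do the components of $P(u-w)$. Hence
\[
u'=u-P(u-w)
\]
is a $\C^k$ map on $X$ with the same $k$-jets as $u$ on $F$. It is a solution because $AP=0$. On $X\setminus F$ it equals $q+Pw$, which is regular. This proves (a) and the final assertion.
\end{proof}

\end{document}
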